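\documentclass[11pt,letterpaper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{null}

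\title{Orthogonally Invariant Counterexamples\\ to the Low-Degree Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The low-degree conjecture asserts that a testing problem with enough symmetry and enough noise is computationally hard whenever low-degree polynomials fail to solve it. It is now known to be false when ``symmetry'' means invariance under permutations, but the counterexamples all write a codeword in a preferred basis. We show that the conjecture is false even when there is no preferred basis. We construct an explicit distribution on symmetric $n\times n\times n$ tensors that is invariant under the full orthogonal group and has vanishing advantage over the standard Gaussian against polynomials of degree $\Omega(\log^2 n)$. A polynomial-time test nevertheless detects it after a constant amount of Ornstein--Uhlenbeck noise. For tuples of symmetric matrices we obtain the same conclusion at any fixed noise rate below $1$. The main new ingredient is a bound on the number of short parity checks of a BCH code, which shows that algebraic list decoding can beat low-degree statistics even when the signal in each symbol is polynomially small.
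\end{abstract}

\section{Introduction}

Much of our evidence that statistical problems are computationally hard comes from lower bounds against restricted algorithms. Among the most widely used are lower bounds against low-degree polynomials \cite{HS17,HKP17,Hop18,KWB19}. They are often easy to prove, and they match the best known algorithms for problems such as planted clique, community detection and tensor PCA. They cannot be right for every problem, and so one would like to know which hypotheses make them reliable.

Hopkins \cite{Hop18} proposed three: the null distribution is a product measure, the planted distribution is permutation-invariant, and the sample is perturbed by noise. Holmgren and Wein \cite{HW21} used error-correcting codes to show that some symmetry is necessary, and that resampling a few coordinates is too weak a form of noise for real-valued data. They recommended Ornstein--Uhlenbeck noise in the Gaussian case. These hypotheses have since turned out to be insufficient. Buhai, Hsieh, Jain and Kothari \cite{BHJK25} gave a permutation-invariant counterexample with a quasi-polynomial-time test, and Mao \cite{Mao26} gave one with a polynomial-time test. Both extend to Gaussian data with Ornstein--Uhlenbeck noise, by storing bits in the signs of the entries.

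These constructions depend on the standard basis. A permutation moves the entries of a matrix, but each entry remains readable and can hold one symbol of a codeword. It is therefore natural to strengthen the symmetry hypothesis, and to ask that the planted distribution be invariant under every orthogonal change of basis. This class contains the spiked Wigner model and tensor PCA with a spherical prior, and its low-degree theory is developed by Kunisky, Moore and Wein \cite{KMW24}. There are also positive results suggesting that a large enough symmetry group makes the conjecture true. Hsieh et al.\ \cite{HKK26} proved that for Boolean vectors invariant under all permutations of the coordinates, low-degree indistinguishability implies statistical indistinguishability after noise. Chen and Li \cite{CL26} showed that low-degree hardness rules out eigenvalue tests, although not eigenvector tests, and in an orthogonally invariant problem about one symmetric matrix the eigenvalues carry all the information. The rotationally invariant example in \cite{BHJK25} and the subspace recovery example of Jia and Vijayaraghavan \cite{JV26} do not settle the question, because their null distributions are not product measures.

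We show that orthogonal invariance does not save the conjecture. Our first result (Theorem~\ref{thm:tensor}) is a polynomial-time counterexample on symmetric tensors of order three, with the standard Gaussian null and Ornstein--Uhlenbeck noise. Our second result (Theorem~\ref{thm:matrix}) concerns a constant number of symmetric matrices under simultaneous conjugation, and allows the noise rate to be any constant below $1$. To our knowledge, these are the first orthogonally invariant counterexamples with a Gaussian null, at any running time.

The difficulty is that invariance leaves very few places to store information. The space of invariant polynomials of degree $d$ has dimension bounded in terms of $d$ alone (see \cite{KMW24}), and noise shrinks the degree-$d$ part of a statistic exponentially in $d$. So only a bounded number of uncorrelated invariant statistics can each keep a constant correlation with their noisy versions. We find $N=n^{\Omega(1)}$ invariant statistics of degree roughly $\log N$, but the correlation that each one keeps is an inverse power of $N$. The codes in the earlier counterexamples are decoded from constant correlation. We need a code that is decodable from polynomially small correlation and that has too few short parity checks for these to reveal the signal. Our third result (Theorem~\ref{thm:code}) shows that a suitable BCH code has both properties.

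\subsection*{Notation}

Asymptotic statements refer to $n\to\infty$, and logarithms are natural. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $\exp(-\Omega(n^{0.2}))$. We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, and $\|\cdot\|$ for the operator norm of a matrix. An error term $O(\cdot)$ added to a vector or tensor refers to the Euclidean norm. We set $\sgn 0=0$.

\section{The Low-Degree Conjecture with Orthogonal Symmetry}

Let $H$ be a Euclidean space on which the orthogonal group $O(n)$ acts by linear isometries, and let $\nu$ be the standard Gaussian distribution on $H$. Thus $\nu$ is i.i.d.\ $\mathcal N(0,1)$ in any orthonormal basis. The main example is the space $\Sym^k(\RR^n)\subseteq(\RR^n)^{\otimes k}$ of symmetric tensors, on which $U\in O(n)$ acts by $U^{\otimes k}$. We write $\Sym$ for the orthogonal projection onto this space, which averages over the $k!$ orderings of the indices. For $k=2$, $\nu$ is the Gaussian orthogonal ensemble (GOE).

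\begin{definition}
The \emph{degree-$D$ advantage} of a distribution $\mu$ on $H$ is
\[ \Adv_{\le D}(\mu,\nu)=\sup\{\EE_\mu f \,:\, f \text{ a polynomial},\ \deg f\le D,\ \EE_\nu f=0,\ \EE_\nu f^2=1\}. \]
\end{definition}

\begin{definition}
For $\delta\in[0,1]$, let $T_\delta\mu$ be the law of $\sqrt{1-\delta}\,X+\sqrt\delta\,Z$, where $X\sim\mu$ and $Z\sim\nu$ are independent.
\end{definition}

\noindent A test \emph{strongly distinguishes} two distributions if its error probability under each of them is $o(1)$. The statement below is what \cite[Conjecture~2.2.4]{Hop18} becomes when we use the noise operator recommended in \cite{HW21} and enlarge the symmetry group from $S_n$ to $O(n)$. (Entries with repeated indices must be kept in order for $O(n)$ to act.)

\begin{conjecture}\label{conj}
Fix $k\ge1$ and let $H=\Sym^k(\RR^n)$. Suppose that $\mu$ is $O(n)$-invariant and that $\Adv_{\le D}(\mu,\nu)=O(1)$ for some $D\ge(\log n)^{1+\Omega(1)}$. Then for every fixed $\delta>0$, no polynomial-time test strongly distinguishes $T_\delta\mu$ from $\nu$.
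\end{conjecture}

\section{Main Results}

Our main theorem refutes Conjecture~\ref{conj} for $k=3$.

\begin{theorem}\label{thm:tensor}
There are constants $\varepsilon,\delta_0>0$ and, for every large $n$, a distribution $\mu$ on $H=\Sym^3(\RR^n)$ with the following properties.
\begin{enumerate}
\item[(i)] $\mu$ is $O(n)$-invariant and can be sampled in polynomial time.
\item[(ii)] $\Adv_{\le \varepsilon\log^2 n}(\mu,\nu)\le n^{-\varepsilon}$.
\item[(iii)] One deterministic polynomial-time test strongly distinguishes $T_\delta\mu$ from $\nu$ for every fixed $\delta\in(0,\delta_0]$.
\end{enumerate}
\end{theorem}

\noindent We prove this in Section~\ref{sec:tensor}. Neither the sampler nor the test uses advice. (The example of \cite{Mao26} reaches any fixed power of $\log n$ in the degree, but it is only $S_n$-invariant and its sampler is non-uniform.)

\begin{remark}
We describe the algorithms using real arithmetic, square roots and, for the sampler, Gaussian samples. The test does not rely on infinite precision. The proof shows that under either hypothesis, with probability $1-o(1)$, every real number it computes is polynomially bounded, every norm it divides by is $\Omega(1)$, and every number whose sign it reads exceeds $2^{-n}$ in absolute value. Polynomially many bits are therefore enough.
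\end{remark}

\begin{remark}
Adding an independent Gaussian on the orthogonal complement of $\Sym^3(\RR^n)$ gives the same theorem for $H=(\RR^n)^{\otimes3}$, where the null tensor has i.i.d.\ $\mathcal N(0,1)$ entries.
\end{remark}

The constant $\delta_0$ in Theorem~\ref{thm:tensor} is small. The next result shows that a large constant noise rate does not help in general. Here $U\in O(n)$ acts on a tuple of symmetric matrices by $(X_0,\dots,X_r)\mapsto(UX_0U^\top,\dots,UX_rU^\top)$, and $\nu$ is the law of independent GOE matrices.

\begin{theorem}\label{thm:matrix}
For every $\delta_0\in(0,1)$ there are an integer $r$ and a constant $\varepsilon>0$ such that, for every large $n$, some distribution $\mu$ on $H=\Sym^2(\RR^n)^{r+1}$ satisfies (i), (ii) and (iii).
\end{theorem}

\noindent We prove this in Section~\ref{sec:matrix}. Both theorems use the following code. We view its codewords as vectors of signs, and a \emph{parity check} is a set $W$ of coordinates such that $\prod_{\alpha\in W}c_\alpha=1$ for every codeword $c$.

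\begin{theorem}\label{thm:code}
There is an absolute constant $a\in\mathbb N$ such that the following holds for every integer $s\ge1$. Put $m=2as$, $N=2^m$ and $\theta=2^{-\lfloor s/3\rfloor}$. In time $N^{O(1)}$ one can construct a binary linear code $\cC\subseteq\{\pm1\}^N$ such that:
\begin{enumerate}
\item[(a)] $|\cC|\le N^{(m+1)^{2a}}$;
\item[(b)] given $y\in\{\pm1\}^N$, all $c\in\cC$ with $\ip cy\ge\theta N$ can be found in time $N^{O(1)}$;
\item[(c)] for each $1\le w\le s$, the code has at most $2^{sw/8}$ parity checks of size $w$.
\end{enumerate}
\end{theorem}

\noindent We prove this in Section~\ref{sec:code}. The code and its decoder are classical, and the new part is (c). To see its significance, suppose that each symbol of a random codeword is observed with correlation $\lambda=2^{-s/8}=N^{-1/(16a)}$. By (b) this is ample for decoding. However, a check of size $w$ contributes only $\lambda^{2w}$ to the squared advantage, so by (c) the checks of size at most $s$ contribute $o(1)$ in total.

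\begin{remark}
The degree $\log^2n$ in (ii) is the product of two logarithms: a useful check involves more than $s=\Theta(\log n)$ symbols, and reading one symbol costs degree $\Theta(\log n)$. We do not know whether the exponent $2$ can be increased. Our distributions are built for the purpose, and they give no new algorithm for tensor PCA.
\end{remark}

Section~\ref{sec:prelim} collects the facts about codes that we use, and Section~\ref{sec:proofs} contains the proofs.

\section{Coding Theory Preliminaries}\label{sec:prelim}

Let $\FF$ be the field with $N=2^m$ elements, and let $\Tr(x)=\sum_{l<m}x^{2^l}$ be its trace to $\FF_2$. If $\Tr(\beta x)=0$ for all $\beta\in\FF$, then $x=0$. For $0\le e<N-1$, the square of the function $x^e$ on $\FF$ is $x^{e'}$, where $e'$ is the cyclic shift of the $m$-bit binary expansion of $e$ by one place. We also use Moore's determinant: if $y_1,\dots,y_d\in\FF$ are linearly independent over $\FF_2$, then the matrix $(y_i^{2^l})_{1\le i\le d,\,0\le l<d}$ is invertible.

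\begin{definition}
The (extended) \emph{BCH code} $\mathsf{BCH}(m,d)$ consists of the vectors $((-1)^{f(x)})_{x\in\FF}$, where $f\in\FF[x]$ has degree at most $d$ and takes only the values $0$ and $1$ on $\FF$.
\end{definition}

\noindent We take $d$ just above $N/2$. Guruswami and Rudra \cite{GR06} used BCH codes at this threshold to prove limits on list recovery of Reed--Solomon codes. We decode with the weighted Guruswami--Sudan algorithm, giving weight to both possible values of each symbol as in the soft-decision decoder of Koetter and Vardy \cite{KV03}.

\begin{proposition}[\cite{GS99}]\label{prop:GS}
Given $d\ge 1$ and distinct pairs $(x_i,y_i)\in\FF^2$ with nonnegative integer weights $w_i$, one can list all $f\in\FF[x]$ of degree at most $d$ such that
\[ \sum_{i\,:\,f(x_i)=y_i}w_i>\Big(d\sum_iw_i^2\Big)^{1/2}, \]
in deterministic time polynomial in $|\FF|$ and $\sum_iw_i$.
\end{proposition}

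Let $V$ be a linear space of functions $\FF_2^m\to\FF_2$. For $A\subseteq\FF_2^m$, let $\rk_V(A)$ be the dimension of the space $V|_A$ of restrictions to $A$, and put $\nul_V(A)=|A|-\rk_V(A)$. We call $A$ \emph{$V$-independent} if $\nul_V(A)=0$. When $V$ is the space of all affine functions we write $\rk(A)$; this is the number of points needed to span the affine hull of $A$. The following is the matroid partition theorem in this setting.

\begin{proposition}[\cite{Edm65}]\label{prop:edmonds}
Let $K\ge1$ be an integer. If $|Z|\le K\rk_V(Z)$ for all $Z\subseteq Y$, then $Y$ can be partitioned into $K$ (possibly empty) $V$-independent sets.
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:code}}\label{sec:code}

We will show that every polynomial of degree at most $a$ on $\FF_2^m$ sums to zero over each short parity check $W$. This forces $W$ into a small affine subspace, which limits the number of choices for $W$. General dimension bounds for products of codes \cite{MZ15} give roughly $\rk(W)\le|W|/a$. That is too weak, since the correlation needed for decoding is itself $N^{-\Theta(1/a)}$. We prove that over $\FF_2$ the ratio $|W|/\rk(W)$ is nearly exponential in $a$. (Ward \cite{War92} proved a bound of this type for divisible codes, which satisfy a stronger condition.) The reason is that cutting a set by a random hyperplane destroys a constant fraction of its linear dependencies.

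\begin{lemma}\label{lem:cut}
Let $V$ be a linear space of affine functions on $\FF_2^m$, and let $A$ be a union of two $V$-independent sets. Let $x$ be a uniformly random affine function on $\FF_2^m$, and let $A^0,A^1$ be the subsets of $A$ on which $x$ equals $0$ and $1$. Then
\[ \EE\big[\nul_V(A^0)+\nul_V(A^1)\big]\le\tfrac{15}{16}\nul_V(A). \]
\end{lemma}

\begin{proof}
Extend one of the two sets to a maximal $V$-independent set $B\subseteq A$. Then $B'=A\setminus B$ is $V$-independent and $|B'|=\nul_V(A)$. Hence $V|_A=\{(v,Mv):v\in\FF_2^B\}$ for a surjective linear map $M:\FF_2^B\to\FF_2^{B'}$.

For an affine function $x$, let $D_x$ and $D'_x$ be the diagonal matrices of its values on $B$ and on $B'$, and put $\Phi_x=D'_xM+MD_x$. As spaces of functions on $A$,
\[ V+xV=(1+x)V\oplus xV, \]
and the right side has dimension $\rk_V(A^0)+\rk_V(A^1)$. The map $(v,v')\mapsto v'+Mv$ has kernel $V|_A$ and sends $x\cdot(v,Mv)$ to $\Phi_xv$. Therefore
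\[ \nul_V(A^0)+\nul_V(A^1)=\nul_V(A)-\rank\Phi_x. \]
It remains to show that $\phi=\EE\rank\Phi_x$ is at least $|B'|/16$. Note that $\rank\Phi_z\le2\phi$ for \emph{every} affine $z$, because $\Phi_z=\Phi_{z+x}+\Phi_x$.

Let $x,y$ be independent uniform affine functions, and choose $z\in V$ that agrees with the product $xy$ on $B$. Since $D_z=D_xD_y$, we have
\[ (D'_z+D'_xD'_y)M=\Phi_z+\Phi_xD_y+D'_x\Phi_y. \]
The right side has expected rank at most $4\phi$. Since $M$ is surjective, the rank of the left side is the number of $p\in B'$ at which
\[ z(p)+x(p)y(p)=\sum_{q\in B}M_{pq}\,x(q)y(q)+x(p)y(p) \]
is nonzero. For fixed $p$ this is a bilinear form in $(x,y)$, and we claim that it is not the zero form. Row $p$ of $M$ is nonzero, so pick $q$ with $M_{pq}=1$, and take $x\in V$ whose restriction to $B$ is the indicator of $q$. Then $x(p)=1$ and the form equals $y(q)+y(p)$, which is $1$ for some affine $y$ because $p\ne q$. A nonzero bilinear form over $\FF_2$ equals $1$ with probability at least $1/4$. Thus $|B'|/4\le4\phi$.
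\end{proof}

\begin{proposition}\label{prop:rank}
Let $h\ge1$ be an integer and put $t=\lceil16\log(3h)\rceil$. If every polynomial of degree at most $2(ht+1)$ on $\FF_2^m$ sums to zero over $W\subseteq\FF_2^m$, then $\rk(W)\le2^{-h}|W|$.
\end{proposition}

\begin{proof}
Put $K=2^h$, and choose $W_0\subseteq W$ maximizing $|W_0|-K\rk(W_0)$. The maximum is nonnegative, as the empty set shows, so it suffices to prove that $Y=W\setminus W_0$ is empty. Let $V$ be the space of affine functions that vanish on $W_0$. For $Z\subseteq Y$, maximality gives
\[ |Z|\le K\big(\rk(W_0\cup Z)-\rk(W_0)\big)=K\rk_V(Z). \]
By Proposition~\ref{prop:edmonds}, $Y$ splits into $2^h$ classes, each of which is $V$-independent.

We merge the classes in $h$ rounds. We keep a list of affine functions, initially empty, and call their common level sets \emph{cells}. Throughout, each class meets each cell in a $V$-independent set. In one round, merge the classes in pairs and append $t$ independent uniform affine functions to the list. Consider the sum of $\nul_V(A)$ over all intersections $A$ of a merged class with a cell. Each such $A$ is a union of two $V$-independent sets, so by Lemma~\ref{lem:cut} each new function multiplies the expected sum by at most $15/16$. For some choice of the $t$ functions the sum is therefore at most $(15/16)^t|Y|\le|Y|/(3h)$. Deleting that many points from the classes restores independence.

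At the end one class remains, and it has at least $2|Y|/3$ points. Let $V^*$ be the span of the products of a function in $V$ with the indicator of a cell. The remaining class is $V^*$-independent, so $\dim V^*|_Y\ge2|Y|/3$. On the other hand, the functions in $V^*$ have degree at most $ht+1$ and vanish on $W_0$. So for $f,f'\in V^*$,
\[ \sum_{p\in Y}f(p)f'(p)=\sum_{p\in W}f(p)f'(p)=0. \]
Thus $V^*|_Y$ is contained in its own orthogonal complement, and its dimension is at most $|Y|/2$. The two bounds force $Y=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Take $h=17$, so that $t=63$, and put $a=2(ht+1)=2144$ and $K=2^h$. Note that $K\ge32a$. Let $\cC=\mathsf{BCH}(m,d)$ with $d=\frac N2(1+2^{-s})$. A basis can be found by linear algebra over $\FF_2$.

(a) If $f$ defines a codeword then $f^2=f$ on $\FF$, so the set of exponents occurring in $f$ is closed under cyclic shifts. An exponent with two ones at cyclic distance less than $s$ has a shift that is at least $2^{m-1}+2^{m-s}>d$. Hence every exponent that occurs has at most $m/s=2a$ ones. There are at most $(m+1)^{2a}$ such exponents, and $N$ choices for each coefficient.

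(b) Put $Q=1/\theta$. For each $x\in\FF$, give weight $Q+1$ to the pair consisting of $x$ and the received bit, and weight $Q-1$ to the pair with the other bit. The squared weights sum to $2N(Q^2+1)$. A codeword with $\ip cy\ge\theta N$ collects weight at least $N(Q+\theta)=N(Q^2+1)/Q$. Proposition~\ref{prop:GS} finds it provided that
\[ N^2(Q^2+1)^2/Q^2>N^2(1+2^{-s})(Q^2+1). \]
This says $\theta^2>2^{-s}$, which is true. We discard the listed polynomials that are not codewords with the required correlation.

(c) For $0\le i<a$, call $\{2si,\dots,2si+s-1\}$ the $i$th \emph{window} of bit positions. Call an exponent $e$ \emph{sparse} if it has at most one $1$ in each window and no other ones. Its ones are then at cyclic distance at least $s+1$, so each of its cyclic shifts is at most $2^{m-1}/(1-2^{-s-1})\le d$. Hence $\Tr(\beta x^e)$ defines a codeword for every $\beta\in\FF$. It follows that every parity check $W\subseteq\FF$ satisfies
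\begin{equation}\label{eq:power}
\sum_{x\in W}x^e=0\qquad\text{for all sparse }e,
\end{equation}
including $e=0$ with the convention $0^0=1$.

Suppose that $|W|=w\le s$, and identify $\FF$ linearly with $\FF_2^m$. The linear span of $W$ has dimension at most $s$. Fix $i$, and apply Moore's determinant to the $2^{2si}$th powers of a basis of this span. It shows that every affine function $\FF_2^m\to\FF_2$ agrees on $W$ with an $\FF$-linear combination of the constant $1$ and the monomials $x^{2^l}$ with $l$ in the $i$th window. Using a different window for each factor, we see that a product of $a$ affine functions agrees on $W$ with a combination of monomials with sparse exponents. By \eqref{eq:power}, every polynomial of degree at most $a$ sums to zero over $W$. So $\rk(W)\le w/K$ by Proposition~\ref{prop:rank}.

Thus $W$ lies in the affine hull of $\lfloor w/K\rfloor$ points. There are at most $N^{w/K}$ such hulls. Each has at most $2^{w/K}$ elements, and hence at most $2^{w^2/K}\le N^{w/K}$ subsets of size $w$. The number of checks of size $w$ is therefore at most $N^{2w/K}=2^{4asw/K}\le2^{sw/8}$.
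\end{proof}

\subsection{Invariant Coordinates for a Gaussian Tensor}\label{sec:frame}

In this section $H=\Sym^3(\RR^n)$. We define $N$ invariant functions of a tensor that are independent standard Gaussians under $\nu$ and that keep an inverse polynomial correlation under noise. The idea is to read three matrix slices of the tensor, multiply them in $N$ different orders, and use the products to single out $N$ directions in the part of the tensor that has not been read.

For $X\in H$ we write $X(x,y,z)=\ip X{x\otimes y\otimes z}$, so that $X(x,y,\cdot)$ is a vector and $X(x,\cdot,\cdot)$ is a symmetric matrix. Put $G(x)=\sqrt{6/n}\,X(x,\cdot,\cdot)$. The \emph{trace} of $X$ is the vector with entries $(\tr X)_i=\sum_lX_{ill}$. The adjoint of $\tr$ is $v\mapsto\Sym(v\otimes I)$, and $\tr\Sym(v\otimes I)=\frac{n+2}3v$. Hence the component of $X$ orthogonal to the traceless tensors is
\begin{equation}\label{eq:tracepart}
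\tfrac3{n+2}\Sym(\tr X\otimes I),\qquad\text{of norm }\sqrt{\tfrac3{n+2}}\,|\tr X|.
\end{equation}
For a subspace $S\subseteq\RR^n$, let
\[ H_S=\{Z\in H:\tr Z=0,\ Z(x,\cdot,\cdot)=0\text{ for all }x\in S\}. \]
This is the space of traceless tensors in $\Sym^3(S^\perp)$.

Let $s=\lfloor\varepsilon_1\log n\rfloor$ for a small absolute constant $\varepsilon_1>0$, chosen in \eqref{eq:small} below. Let $m$ and $N$ be as in Theorem~\ref{thm:code}, and put $j=m+3$. There are at least $2^{j-3}=N$ words $\alpha\in\{1,2,3\}^j$ that begin with $1$, end with $2$, and have no two consecutive letters equal. Take the first $N$ of them in lexicographic order, and use them to index the coordinates of $\cC$.

\begin{definition}\label{def:frame}
Given $X\in H$, compute the following.
\begin{enumerate}
\item Let $u_1=\tr X/|\tr X|$. For $i=1,2,3$, project $X(u_i,u_i,\cdot)$ onto the orthogonal complement of $u_1,\dots,u_i$, and normalize the result to get a unit vector $u_{i+1}$. Let $S=\mathrm{span}(u_1,u_2,u_3)$.
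\item For each word $\alpha$, let $P_\alpha=G(u_{\alpha_1})\cdots G(u_{\alpha_j})$ and $R_\alpha=\sqrt{6/n}\,\Sym(u_4\otimes P_\alpha)$.
\item Project the tensors $R_\alpha$ onto $H_S$, and apply the Gram--Schmidt process to get orthonormal tensors $E_\alpha\in H_S$. Let $g_\alpha(X)=\ip X{E_\alpha}$.
\end{enumerate}
We call $X$ \emph{regular} if no division by zero occurs. Otherwise we set $g(X)=0$.
\end{definition}

Every step commutes with the action of $O(n)$, so the vector $g(X)\in\RR^N$ is invariant. It is computable in polynomial time.

For $\tau\in(0,1)$, a \emph{$\tau$-correlated pair} is $(X,X')=(X,\tau X+\sqrt{1-\tau^2}Z)$, where $X,Z\sim\nu$ are independent. We use Gaussian conditioning in the manner of Bolthausen \cite{Bol14}. Suppose that we reveal the projections of $X$ and $X'$ onto a sequence of subspaces, each chosen as a function of the earlier answers. Given all the answers, the projections of $X$ and $X'$ onto the orthogonal complement of these subspaces form a $\tau$-correlated pair on that complement. This follows by induction from the independence of orthogonal Gaussian components, and the same holds for a single $X\sim\nu$.

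In particular, regularity and the tensors $E_\alpha$ are determined by $\tr X$ and $G(u_1),G(u_2),G(u_3)$, which we call the \emph{transcript} of $X$. The transcript reveals exactly the projection of $X$ onto $H_S^\perp$. We conclude:
\begin{equation}\label{eq:exact}
\text{if $X\sim\nu$, then given a regular transcript, } g(X)\sim\mathcal N(0,I_N).
\end{equation}

Now let $(X,X')$ be a $\tau$-correlated pair, and mark the objects computed from $X'$ by a prime. The \emph{joint transcript} consists of both traces and the slices of both tensors along all of $u_1,u_2,u_3,u'_1,u'_2,u'_3$. Our goal in this section is the following statement.

\begin{proposition}\label{prop:frame}
Fix $\tau\in(0,1)$. There are numbers $\kappa_\alpha\in[\tau^{8j+16},\tau^{2j}]$ such that w.o.p.\ the joint transcript is \emph{good} in the following sense. Both tensors are regular, and the conditional law of $(g,g')$ is Gaussian. Each entry of its mean is at most $n^{-1/4}$ in absolute value, and its covariance is entrywise within $n^{-1/4}$ of
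\[ \Sigma=\begin{pmatrix}I&\mathrm{diag}(\kappa)\\ \mathrm{diag}(\kappa)&I\end{pmatrix}. \]
\end{proposition}

We need two lemmas. The first is a quantitative form of Voiculescu's asymptotic freeness theorem \cite{Voi91}. It holds for all slices at once, so we may apply it to vectors that depend on the tensors.

\begin{lemma}\label{lem:free}
There is an absolute constant $C$ such that the following holds w.o.p. For all $1\le\ell\le\log n$, all unit vectors $x_1,\dots,x_\ell$ and all choices $A_i\in\{G(x_i),G'(x_i)\}$, we have $\|A_i\|\le C$ and
\[ \Big|\frac1n\tr(A_1\cdots A_\ell)-\sum_\pi\prod_{\{i,k\}\in\pi}\gamma_{ik}\Big|\le C^\ell n^{-1/2}. \]
The sum is over the non-crossing perfect matchings $\pi$ of $\{1,\dots,\ell\}$. Here $\gamma_{ik}=\ip{x_i}{x_k}$ if $A_i$ and $A_k$ come from the same tensor, and $\gamma_{ik}=\tau\ip{x_i}{x_k}$ otherwise.
\end{lemma}

\begin{proof}
All implied constants in this proof are absolute. Fix a $\frac12$-net of the unit sphere with at most $5^n$ points. The supremum of an $\ell$-linear form over unit vectors is at most $2^\ell$ times its largest absolute value on the net. For unit vectors $x,y,z$, the Gaussian $X(x,y,z)$ has variance at most $1$. So for a large constant $C_0$, a union bound shows that the closed convex set
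\[ \mathcal K=\{(X,X'):\|G(x)\|,\|G'(x)\|\le C_0\text{ for all unit }x\} \]
has probability at least $1-e^{-n}$.

Fix $x_1,\dots,x_\ell$ in the net, and fix the choice of tensors. Let $\hat A_i$ be the compression of $A_i$ to a fixed subspace of dimension $d=n-\ell$ orthogonal to all of $x_1,\dots,x_\ell$, and put $f=\frac1n\tr(\hat A_1\cdots\hat A_\ell)$. Compression changes the product by a matrix of rank at most $2\ell^2$. So on $\mathcal K$, it changes the normalized trace by at most $e^{O(\ell)}/n$. In an orthonormal basis of the subspace,
\[ \EE\,(\hat A_i)_{pq}(\hat A_k)_{p'q'}=\frac{\gamma_{ik}}n\big(\one[p=p',q=q']+\one[p=q',q=p']\big). \]
Wick's formula expresses $\EE f$ as a sum over a perfect matching $\pi$ together with a choice of one of these two indicators for each pair. Each term is
\[ \frac1n\Big(\frac dn\Big)^{\ell/2}d^{\,F-\ell/2}\prod_{\{i,k\}\in\pi}\gamma_{ik}, \]
where $F$ is the number of free summation indices. As in the moment proof of Wigner's theorem \cite[Section~2.1]{AGZ10}, we have $F\le\ell/2+1$, and equality holds for exactly one term for each non-crossing $\pi$ and for no other term. For the remaining terms, $d^{F-\ell/2}\le\ell^{F-\ell/2}$. The sum of $\ell^{F-\ell/2}$ over all terms is $\EE\tr B^\ell$, where $B$ is an $\ell\times\ell$ GOE matrix with off-diagonal variance $1/\ell$. This is at most $e^{O(\ell)}$, because $\|B\|$ has mean $O(1)$ and sub-Gaussian fluctuations of order $\ell^{-1/2}$. Since there are at most $2^\ell$ non-crossing matchings, $\EE f$ is within $e^{O(\ell)}/n$ of the sum in the statement.

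On $\mathcal K$, the function $f$ is $(e^{O(\ell)}/n)$-Lipschitz in $(X,X')$. Indeed, $\hat A_i$ is $\sqrt{6/n}$-Lipschitz in the Euclidean norm, and the product of the other factors has Euclidean norm at most $C_0^{\ell-1}\sqrt n$. Let $\tilde f$ be the composition of $f$ with the nearest-point projection onto $\mathcal K$. The same tail bound for the operator norm gives $\EE f^2\le e^{O(\ell)}$, so $|\EE f-\EE\tilde f|\le e^{O(\ell)}e^{-n/2}$ by Cauchy--Schwarz. By Gaussian concentration, for a large constant $C_1$,
\[ \PP\big(|\tilde f-\EE\tilde f|>C_1^\ell n^{-1/2}\big)\le e^{-5\ell n}. \]
Take a union bound over $\ell$ and over the $2^\ell5^{\ell n}$ choices. The difference in the statement is multilinear in $x_1,\dots,x_\ell$, so the bound extends from the net to all unit vectors.
\end{proof}

From now on, implied constants may depend on $\tau$.

\begin{lemma}\label{lem:seeds}
W.o.p.\ the vectors $u_i,u'_i$ are defined, and for all $1\le i,k\le4$,
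\[ \ip{u_i}{u'_k}=\tau^{2^i-1}\one[i=k]+O(n^{-0.4}). \]
\end{lemma}

\begin{proof}
The coordinates of $(\tr X,\tr X')$ are i.i.d.\ Gaussian pairs with variance $(n+2)/3$ and correlation $\tau$. So w.o.p.\ both traces have norm $\Theta(n)$, and $\ip{u_1}{u'_1}=\tau+O(n^{-0.4})$. Form $(Y,Y')$ from $(X,X')$ by replacing the components \eqref{eq:tracepart} with those of an independent $\tau$-correlated pair. Then $(Y,Y')$ is a $\tau$-correlated pair independent of $(\tr X,\tr X')$. W.o.p., the trilinear forms $X-Y$ and $X'-Y'$ are $O(1)$ on all unit vectors, while $X$ and $X'$ are $O(\sqrt n)$ by Lemma~\ref{lem:free}.

Put $v_1=u_1$ and $v'_1=u'_1$. Inductively, let $S_i=\mathrm{span}(v_1,v'_1,\dots,v_i,v'_i)$, with $S_0=\{0\}$, and let $v_{i+1}$ and $v'_{i+1}$ be the normalized projections of $Y(v_i,v_i,\cdot)$ and $Y'(v'_i,v'_i,\cdot)$ onto $S_i^\perp$. To compute the vectors up to $v_i,v'_i$, we need only reveal $Y$ and $Y'$ on $\Sym(S_{i-1}\otimes S_{i-1}\otimes\RR^n)$. Since $v_i,v'_i\perp S_{i-1}$, this space is orthogonal to $\Sym(v_i\otimes v_i\otimes z)$ and $\Sym(v'_i\otimes v'_i\otimes z)$ for every $z$. So given the past, $Y(v_i,v_i,\cdot)$ and $Y'(v'_i,v'_i,\cdot)$ have the joint law that they would have for deterministic $v_i,v'_i$. Their coordinates in $S_i^\perp$ are i.i.d.\ centered Gaussian pairs with variance $1/3$ and correlation $\tau\ip{v_i}{v'_i}^2$. Their $O(1)$ coordinates in $S_i$ are centered Gaussians of variance at most $1$. Hence w.o.p., for $i=1,2,3$,
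\[ Y(v_i,v_i,\cdot)=\sqrt{n/3}\,\big(v_{i+1}+O(n^{-0.4})\big),\qquad \ip{v_{i+1}}{v'_{i+1}}=\tau\ip{v_i}{v'_i}^2+O(n^{-0.4}), \]
and the first estimate also holds with primes.

If $u_k=v_k+O(n^{-0.4})$ for all $k\le i$, then $X(u_i,u_i,\cdot)=\sqrt{n/3}\,(v_{i+1}+O(n^{-0.4}))$, and so $u_{i+1}=v_{i+1}+O(n^{-0.4})$. The same induction applies with primes. The lemma follows, since $\ip{v_i}{v'_k}=0$ for $i\ne k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frame}]
Let $C_2$ be a sufficiently large absolute constant, and put $\zeta=C_2^jn^{-0.4}$. Choose $\varepsilon_1$ so that for large $n$,
\begin{equation}\label{eq:small}
2j\le\log n\qquad\text{and}\qquad NC_2^j\le n^{0.01}.
\end{equation}
Then $N\zeta\le n^{-0.39}$. In the first three steps we assume the conclusions of Lemmas~\ref{lem:free} and~\ref{lem:seeds}. In particular, $\|P_\alpha\|\le C^j$.

\emph{Inner products.} Expanding the symmetrization into its six terms gives
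\[ \ip{R_\alpha}{R'_\beta}=\frac{\ip{u_4}{u'_4}}n\Big(\tr\big(P_\alpha(P'_\beta)^\top\big)+\tr\big(P_\alpha P'_\beta\big)\Big)+O(C^{2j}/n). \]
Apply Lemma~\ref{lem:free} with $\ell=2j$. A non-crossing matching that contains a pair inside one of the two words also contains a pair of adjacent letters of that word. Adjacent letters are different and the $u_i$ are orthogonal, so such a matching contributes zero. Only the fully nested matching remains, and
\[ \frac1n\tr\big(P_\alpha(P'_\beta)^\top\big)=\prod_{i=1}^j\tau\ip{u_{\alpha_i}}{u'_{\beta_i}}+O(\zeta). \]
For the second trace the same formula holds with $\beta$ reversed. It is then $O(\zeta)$, because $\alpha$ begins with $1$ and $\beta$ ends with $2$. The calculation also applies to two words in the same tensor. With $\kappa_\alpha=\tau^{16}\prod_i\tau^{2^{\alpha_i}}$, we obtain
\begin{equation}\label{eq:gram}
\ip{R_\alpha}{R_\beta}=\one[\alpha=\beta]+O(\zeta),\qquad \tau\ip{R_\alpha}{R'_\beta}=\kappa_\alpha\one[\alpha=\beta]+O(\zeta).
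\end{equation}
In the same way, Lemma~\ref{lem:free} with $\ell=j$ gives $|\tr P_\alpha|\le C^j\sqrt n$.

\emph{Distance to the unread part.} Let $\bar S=S+S'$, and let $\Pi$ be the projection onto $\bar S^\perp$. By Lemma~\ref{lem:seeds}, the Gram matrix of the six vectors spanning $\bar S$ has least eigenvalue at least $1-\tau-o(1)$, and their inner products with $u_4$ are $O(n^{-0.4})$. So $\Pi u_4=u_4+O(n^{-0.4})$. Also $P_\alpha-\Pi P_\alpha\Pi$ has rank at most $12$. Therefore
\[ \hat R_\alpha:=\sqrt{6/n}\,\Sym(\Pi u_4\otimes\Pi P_\alpha\Pi)=R_\alpha+O(\zeta). \]
The identity $\tr\Sym(u\otimes P)=\frac13\big((\tr P)u+Pu+P^\top u\big)$ shows that $|\tr\hat R_\alpha|=O(C^j)$. By \eqref{eq:tracepart}, applied within $\bar S^\perp$, the tensor $\hat R_\alpha$ is within $O(C^jn^{-1/2})$ of $H_{\bar S}$. So $R_\alpha$ is within $O(\zeta)$ of $H_{\bar S}\subseteq H_S$.

\emph{The covariance.} It follows that the projections of the $R_\alpha$ onto $H_S$ have a Gram matrix within $O(N\zeta)$ of $I$ in operator norm. Each of them thus has norm $1+O(N\zeta)$, and its projection onto the span of the earlier ones has norm $O(N\zeta)$. So $X$ is regular and $E_\alpha=R_\alpha+O(N\zeta)$. If $\bar E_\alpha$ denotes the projection of $E_\alpha$ onto $H_{\bar S}$, then
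\[ \bar E_\alpha=R_\alpha+O(N\zeta),\qquad \sigma_\alpha:=|E_\alpha-\bar E_\alpha|=O(N\zeta)\le n^{-0.35}. \]
The same holds with primes. These are properties of the joint transcript, which reveals exactly the projections of both tensors onto $H_{\bar S}^\perp$. Given the joint transcript, $(g,g')$ is therefore Gaussian, with covariances $\ip{\bar E_\alpha}{\bar E_\beta}$, $\tau\ip{\bar E_\alpha}{\bar E'_\beta}$ and $\ip{\bar E'_\alpha}{\bar E'_\beta}$. By \eqref{eq:gram}, these are within $O(N\zeta)$ of the entries of $\Sigma$.

\emph{The mean.} We no longer assume the conclusions of the lemmas. Let $\mathcal R$ be the event that both tensors are regular. On $\mathcal R$, the conditional law of $g_\alpha$ is $\mathcal N(\bar g_\alpha,1-\sigma_\alpha^2)$ for some $\bar g_\alpha$ determined by the joint transcript. By \eqref{eq:exact}, $\EE[\one_{\mathcal R}e^{\xi g_\alpha}]\le e^{\xi^2/2}$ for every real $\xi$. Conditioning on the joint transcript turns this into
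\[ \EE\big[\one_{\mathcal R}\exp(\xi\bar g_\alpha-\xi^2\sigma_\alpha^2/2)\big]\le1. \]
Markov's inequality with $\xi=\pm n^{0.45}$ now gives
\[ \PP\big(\mathcal R,\ \sigma_\alpha\le n^{-0.35},\ |\bar g_\alpha|>n^{-1/4}\big)\le2\exp(-n^{0.2}/2). \]
A union bound over the $2N$ coordinates finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tensor}}\label{sec:tensor}

We bias the signs of the coordinates $g_\alpha$ slightly toward a random codeword. The test recomputes the coordinates from the noisy tensor and runs the list decoder. For the low-degree bound, we expand the likelihood ratio over parity checks. The short checks are too few to matter. The long checks are so sensitive to noise that they can have almost no weight in low degree.

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Let $\cC$ be the code of Theorem~\ref{thm:code}, and put $\lambda=2^{-s/8}$. For $c\in\cC$ and $g\in\RR^N$, define
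\[ L_c(g)=\prod_\alpha(1+\lambda c_\alpha\sgn g_\alpha),\qquad L(g)=\frac1{|\cC|}\sum_{c\in\cC}L_c(g)=\sum_W\lambda^{|W|}\prod_{\alpha\in W}\sgn g_\alpha. \]
The last sum is over all parity checks, including the empty one. Let $\mu$ have density $L(g(X))$ with respect to $\nu$. By \eqref{eq:exact} and $L(0)=1$, this is a probability distribution.

\medskip\noindent\emph{Part (i).} The distribution $\mu$ is invariant because $g$ is. To sample from it, draw $X\sim\nu$, a uniform $c\in\cC$, and independent signs $\chi_\alpha$ with means $\lambda c_\alpha$. Output $X+\sum_\alpha(\chi_\alpha|g_\alpha|-g_\alpha)E_\alpha$ if $X$ is regular, and $X$ otherwise. Since $E_\alpha\in H_S$, the output has the same transcript as $X$, and so its coordinates are $\chi_\alpha|g_\alpha|$. Given $c$, these have density $L_c$ with respect to $\mathcal N(0,I_N)$, as required.

\medskip\noindent\emph{Part (ii).} Put $D=\lfloor ms/3\rfloor=\Theta(\log^2n)$. Let $f$ have degree at most $D$, with $\EE_\nu f=0$ and $\EE_\nu f^2=1$. Write $L=1+L_{\rm short}+L_{\rm long}$, where $L_{\rm short}$ collects the checks with $1\le|W|\le s$. By \eqref{eq:exact} and Theorem~\ref{thm:code}(c),
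\begin{equation}\label{eq:short}
\big(\EE_\nu[fL_{\rm short}(g)]\big)^2\le\EE_\nu L_{\rm short}(g)^2\le\sum_{w=1}^s2^{sw/8}\lambda^{2w}\le2\cdot2^{-s/8}.
\end{equation}

For a multi-index $k\in\mathbb Z_{\ge0}^N$ of total degree $|k|$, let $h_k$ be the corresponding product of monic Hermite polynomials. The Hermite expansion of $\prod_{\alpha\in W}\sgn g_\alpha$ involves only multi-indices with support exactly $W$, and its coefficients have absolute value at most $1$. So the part of $L_{\rm long}$ of degree at most $D$ has the form
\[ q(g)=\sum_{s<|k|\le D}q_kh_k(g),\qquad|q_k|\le1. \]
Let $\Psi(X)=q(g(X))$ for regular $X$, and $\Psi(X)=0$ otherwise. Condition on a regular transcript and on the component of $X$ orthogonal to all the $E_\alpha$. Then $g$ is still standard Gaussian, and $f$ is a polynomial of degree at most $D$ in $g$. Hence $\EE_\nu[fL_{\rm long}(g)]=\EE_\nu[f\Psi]$.

Let $(X,X')$ be a $\tau$-correlated pair with $\tau=1/8$. If $\Psi_d$ denotes the degree-$d$ Hermite component of $\Psi$ as a function of $X$, then $\EE[\Psi(X)\Psi(X')]=\sum_d\tau^d\,\EE\Psi_d^2$. Therefore
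\begin{equation}\label{eq:stab}
\big(\EE_\nu[f\Psi]\big)^2\le\sum_{d\le D}\EE\Psi_d^2\le\tau^{-D}\,\EE[\Psi(X)\Psi(X')]\le N^s\,\EE[\Psi(X)\Psi(X')].
\end{equation}

Condition on a good joint transcript. Let $\bar g$ be the mean of $(g,g')$, and let $I+\Gamma$ be its covariance. We have $\kappa_\alpha\le8^{-2j}\le N^{-6}/2$, and $n^{-1/4}\le N^{-6}/2$ by \eqref{eq:small}. So all entries of $\bar g$ and $\Gamma$ are at most $N^{-6}$ in absolute value. The Hermite generating function satisfies
\[ \EE\exp\big(\ip z{(g,g')}-|z|^2/2\big)=\exp\big(\ip z{\bar g}+z^\top\Gamma z/2\big),\qquad z\in\RR^{2N}. \]
Differentiating at $z=0$ expresses $\EE[h_k(g)h_{k'}(g')]$ as a sum over the partial matchings of $d=|k|+|k'|$ points. Each matched pair contributes an entry of $\Gamma$, and each unmatched point contributes an entry of $\bar g$. There are at most $d^d$ partial matchings, so this expectation is at most $(dN^{-3})^d$ in absolute value. There are at most $(2N)^d$ pairs $(k,k')$ of total degree $d$, and $4D\le N$ for large $n$. So the conditional expectation of $\Psi(X)\Psi(X')$ is at most
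\[ \sum_{2s<d\le2D}(4DN^{-2})^d\le N^{-2s}. \]

By hypercontractivity, $(\EE h_k^4)^{1/4}\le(3D)^{D/2}$ for $|k|\le D$. Hence
\[ (\EE\Psi^4)^{1/4}\le(N+1)^D(3D)^{D/2}=\exp(O(\log^3n)). \]
By H\"older's inequality and Proposition~\ref{prop:frame}, the transcripts that are not good contribute at most $\exp(O(\log^3n)-\Omega(n^{0.2}))\le N^{-2s}$ to $\EE[\Psi(X)\Psi(X')]$. The right side of \eqref{eq:stab} is therefore at most $2N^{-s}$. Together with \eqref{eq:short}, this gives $\Adv_{\le D}(\mu,\nu)=O(2^{-s/16})$, which proves (ii) for small enough $\varepsilon$.

\medskip\noindent\emph{Part (iii).} On input $X'$, the test computes $y=\sgn g(X')$. It answers ``planted'' if $X'$ is regular and some $c\in\cC$ has $\ip cy\ge\theta N$. By Theorem~\ref{thm:code}(b), it runs in polynomial time.

If $X'\sim\nu$ is regular, then $y$ is uniform on $\{\pm1\}^N$. By Hoeffding's inequality, the test errs with probability at most $|\cC|\exp(-\theta^2N/2)$. This is $o(1)$, since $\log|\cC|$ is polylogarithmic in $N$ and $\theta^2N\ge\sqrt N$.

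Let $\delta_0=1-2^{-1/(64a)}$, fix $\delta\in(0,\delta_0]$, and apply Proposition~\ref{prop:frame} with $\tau=\sqrt{1-\delta}\ge2^{-1/(128a)}$. Since $8j+16=16as+40$, for large $n$ we have
\begin{equation}\label{eq:kappa}
\tfrac12\,2^{-s/8}\le\kappa_\alpha\le\tfrac12.
\end{equation}
Condition on the planted codeword $c$. The planted tensor and its noisy version then have joint density $L_c(g(X))\le2^N$ with respect to a $\tau$-correlated pair $(X,X')$. Since $N\le n^{0.01}$, the transcripts that are not good still have probability $o(1)$. It suffices to show that, uniformly over good joint transcripts, the conditional expectation of
\[ J(g,g')=L_c(g)\,\one\big[\ip c{\sgn g'}<\theta N\big] \]
under the $\tau$-correlated law is $o(1)$.

The eigenvalues of $\Sigma$ lie in $[\frac12,\frac32]$. The conditional covariance of $(g,g')$ is within $2Nn^{-1/4}$ of $\Sigma$ in operator norm, and the conditional mean has norm at most $2Nn^{-1/4}$. On the ball of radius $N$ in $\RR^{2N}$, the conditional density is therefore within a factor $\exp(O(N^3n^{-1/4}))\le2$ of the density of $\mathcal N(0,\Sigma)$. The complement of this ball has conditional probability $\exp(-\Omega(N^2))=o(2^{-N})$. So the conditional expectation of $J$ is at most $2\,\EE_{\mathcal N(0,\Sigma)}J+o(1)$.

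Under $\mathcal N(0,\Sigma)$ reweighted by $L_c(g)$, the signs $c_\alpha\sgn g'_\alpha$ are independent. By Sheppard's formula and \eqref{eq:kappa}, their means are
\[ \lambda\cdot\tfrac2\pi\arcsin\kappa_\alpha\ge\tfrac14\,2^{-s/4}\ge2\theta. \]
Hoeffding's inequality gives $\EE_{\mathcal N(0,\Sigma)}J\le\exp(-\theta^2N/2)=o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:matrix}}\label{sec:matrix}

With more matrices we can form $N$ words that are shorter by any constant factor, and shorter words withstand more noise. The coordinates are also easier to define, because the matrices are given to us and one of them can be set aside to carry the codeword.

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Choose an integer $b\ge1$ with $(1-\delta_0)^{a/b}>2^{-1/8}$, and put $r=2^b+1$. Keep $s,m,N$ as before, but take $j=\lceil m/b\rceil+3$. Then \eqref{eq:small} still holds. There are at least $(r-1)^{j-3}\ge N$ words in $\{1,\dots,r\}^j$ that begin with $1$, end with $2$, and have no two consecutive letters equal. Take the first $N$ of them. Given $(X_0,\dots,X_r)$, put
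\[ G_i=\sqrt{2/n}\,X_i,\qquad P_\alpha=G_{\alpha_1}\cdots G_{\alpha_j},\qquad R_\alpha=(P_\alpha+P_\alpha^\top)/\sqrt{2n}. \]
Apply the Gram--Schmidt process to the $R_\alpha$ to get $E_\alpha$, and let $g_\alpha=\ip{X_0}{E_\alpha}$, with the same convention as before for irregular inputs. The vector $g$ is invariant, and \eqref{eq:exact} holds with $X_1,\dots,X_r$ as the transcript. For a $\tau$-correlated pair of tuples, the joint transcript consists of $X_i$ and $X'_i$ for $1\le i\le r$.

Take a $\tau$-correlated pair of tensors in dimension $n+r$, form their matrices $G(x),G'(x)$ for the first $r$ basis vectors $x$, and delete the first $r$ rows and columns. Up to the factor $\sqrt{n/(n+r)}$, the resulting matrices have the joint law of the $G_i$ and $G'_i$. The deletion and rescaling change a normalized trace of $\ell$ factors by $O(e^{O(\ell)}/n)$. So Lemma~\ref{lem:free} and the matching argument that gave \eqref{eq:gram} show that w.o.p.
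\[ \ip{R_\alpha}{R_\beta}=\one[\alpha=\beta]+O(\zeta),\qquad\tau\ip{R_\alpha}{R'_\beta}=\tau^{j+1}\one[\alpha=\beta]+O(\zeta). \]
Hence $E_\alpha=R_\alpha+O(N\zeta)$, and likewise with primes. The pair $(X_0,X'_0)$ is independent of the joint transcript, so the conditional law of $(g,g')$ is a centered Gaussian. Thus w.o.p.\ the joint transcript is good in the sense of Proposition~\ref{prop:frame}, with $\kappa_\alpha=\tau^{j+1}$.

We now define $\mu$ and the test as in Section~\ref{sec:tensor}. That proof used the values of the $\kappa_\alpha$ in two places. In part (ii) it needed a constant $\tau$ with $\kappa_\alpha\le N^{-6}/2$ and $\tau^{-D}\le N^s$. Both hold with $\tau=2^{-6b}$ and $D=\lfloor ms/(6b)\rfloor=\Theta(\log^2n)$. In part (iii) it needed \eqref{eq:kappa} for $\tau=\sqrt{1-\delta}$. The upper bound there holds because $j\to\infty$. The lower bound holds for large $n$ by the choice of $b$, since
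\[ \tau^{j+1}\ge(1-\delta_0)^{5/2}(1-\delta_0)^{as/b}\ge2^{-s/8}. \qedhere \]
\end{proof}

\end{document}
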